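# Lifetimes and exact bound states of charged Dirac fields around Einstein–Euler–Heisenberg black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that the Euler–Heisenberg correction can change the damping of Dirac quasibound states by up to 80% relative to Reissner–Nordström (RN). We determine the effect analytically. At weak coupling we prove a formula for the damping rate of every hydrogenic level, with an error bound that extends into the near-extremal region. On a fixed background, the ratio to the RN rate tends to $(\rho_h/\rho_h^{\rm RN})^{2j+1}$, where $\rho_h$ is the isotropic horizon radius. This limit exceeds one for every state, grows exponentially with $j$, and diverges as $Q\to M$. We also obtain the leading real-frequency shift of every branch. At arbitrary coupling we classify the real-frequency bound states. Extremal RN has none, but the extremal Einstein–Euler–Heisenberg black hole has infinitely many, at discrete values of the field charge. Near them the damping vanishes as $\kappa^{2\nu}$, where $\kappa$ is the surface gravity and $\nu>j+\frac12$. Their existence depends on the sixth-order term of the Lagrangian. We find the threshold for this term and show that one-loop QED lies above it.

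## I. INTRODUCTION

A massive fermion outside a black hole occupies hydrogen-like levels that drain through the horizon, so that $\omega=\omega_R+i\omega_I$ has $\omega_I<0$ [1–3]. For the Reissner–Nordström (RN) and Kerr–Newman solutions, matched expansions give the weak-coupling spectrum in closed form [4,5]. Undamped levels are exceptional. They occur on extreme rotating black holes [6,7], but on no RN black hole [8].

Anarboev, Khasanov, Rayimbaev and Ahmedov [9] recently computed the lowest levels on the Einstein–Euler–Heisenberg (EEH) black hole. They compared it with RN at equal parameters through

$$\mathcal R_I=|\omega_I^{\rm EEH}|/|\omega_I^{\rm RN}|,\qquad \Delta_R=M(\omega_R^{\rm EEH}-\omega_R^{\rm RN}).$$

They found values of $\mathcal R_I$ up to $1.8$, proposed an order-of-magnitude estimate for $\Delta_R$, and excluded real frequencies when the horizon is simple. Related numerical studies cover the Ayón-Beato–García [10] and Born–Infeld [11] backgrounds. Three questions remain.

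1. What determines $\mathcal R_I$, and how large can it be?
2. What is the leading real shift of each branch?
3. What happens at the extremal charge, where the horizon is not simple?

We answer the first two at weak coupling and the third at any coupling. (i) We prove a damping formula for all levels, which shows that $\mathcal R_I$ is unbounded (Theorem 1). (ii) We derive the leading term of $\Delta_R$ for all branches (Theorem 2). (iii) We show that the extremal EEH black hole has an exactly stationary state for every set of hydrogenic labels (Theorem 3). (iv) We prove that the damping vanishes as a power of the temperature near these states (Theorem 4). (v) We find the threshold in the sixth-order coupling that decides whether they exist (Theorem 5).

Several ingredients are known. The isotropic horizon radius governs low-energy fermion absorption [12] and static fermionic Love numbers [13], and we use the static solution of those works. The frequency-dependent product in Theorem 1 goes back to Page [14], and the RN case of that theorem was derived by formal matching in Refs. [1,4]. Scalar fields on nonlinear-electrodynamic black holes can form clouds [15] or become unstable [16]; Ref. [16] observed that the Born–Infeld instability is invisible at first order in the coupling. The law $\kappa^{2\nu}$ has a counterpart in holographic Fermi surfaces [17].

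Section II describes the geometry and Sec. III the Dirac problem. Section IV develops the matching method, which Sec. V applies at weak coupling. Section VI treats extremality, and Sec. VII collects the conclusions. Units are $G=c=\hbar=4\pi\epsilon_0=1$, and modes vary as $e^{-i\omega t}$.

## II. EINSTEIN–EULER–HEISENBERG BLACK HOLES

### A. The background

The metric is $-f\,dt^2+dr^2/f+r^2d\Omega^2$ and the potential is $A_t=-\Phi$, with

$$f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{aQ^4}{20r^6},\qquad \Phi=\frac Qr-\frac{aQ^3}{10r^5}.\tag{1}$$

As in Refs. [9,11], we take (1) as the background, with $a,Q\ge0$. Higher-order terms are considered in Sec. VI C. We write $r_h$ for the largest root of $f$, and set $\kappa=f'(r_h)/2$, $\Phi_h=\Phi(r_h)$, $\Delta=r^2f$ and $X=r-r_h$.

### B. The isotropic horizon radius

Define $\rho$ by $d\ln\rho=dr/\sqrt\Delta$, with $\rho/r\to1$ at infinity. A simple horizon lies at $\rho=\rho_h$, where

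$$\ln\rho_h=\lim_{r\to\infty}\Big(\ln r-\int_{r_h}^r\frac{dr'}{\sqrt\Delta}\Big).\tag{2}$$

We put $\tau=\ln(\rho/\rho_h)$. If $\Delta=X(X+D)$, then $\rho_h=D/4$. In particular $\rho_h^{\rm RN}=\frac12\sqrt{M^2-Q^2}$.

Let $Q\le M$ and $\sigma=aQ^4/20$. Then $r_h\ge M$, and

$$(r_h-M)^2=M^2-Q^2+\frac{\sigma}{r_h^4},\qquad \Delta=X(X+2r_h-2M)+\sigma\big(r_h^{-4}-r^{-4}\big).\tag{3}$$

The last term lies between $0$ and $4\sigma X/r_h^5$. Since (2) increases with $\Delta$ at fixed $r_h$, we obtain

$$r_h-M\le2\rho_h\le r_h-M+\frac{2\sigma}{r_h^5}=\kappa r_h^2,\tag{4}$$

with strict inequalities when $\sigma>0$.

We also need an estimate that is uniform as $\kappa\to0$. Set $M=1$, and let $a$ and $r$ be bounded. By (3) and (4), the quantities $\kappa$, $\rho_h$ and $r_h-1$ are comparable, and $\sigma=O(\kappa^2)$. We claim that

$$\frac{r^2}{\sqrt\Delta}=\frac1{\kappa\sinh\tau}+O(1),\qquad \frac{\Phi_h-\Phi}{\sqrt\Delta}=O(1).\tag{5}$$

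The second relation follows from $\sqrt\Delta\ge X$. For $\kappa$ bounded below, the first follows by compactness, because both sides have the same pole at $\tau=0$.

For small $\kappa$, the function $v=\sqrt\Delta=dr/d\tau$ satisfies $v_{\tau\tau}=(1-10\sigma r^{-6})v$. Hence

$$v=\kappa r_h^2\sinh\tau-10\sigma\int_0^\tau\sinh(\tau-t)\,r^{-6}v\,dt .$$

Using $2\sinh(\tau-t)\sinh t\le\sinh\tau$, we find $1-5\sigma\tau\le v/(\kappa r_h^2\sinh\tau)\le1$. Here $\sigma\tau=O(\kappa^2|\ln\kappa|)$ is small, so $r_h^2/v-1/(\kappa\sinh\tau)=O(\sigma/\kappa)$. Finally $(r^2-r_h^2)/v=O(1)$, which proves (5).

### C. The extremal solution

Put $x=r_h/r$ and $\eta=aQ^2/(20r_h^4)$. The conditions $f(r_h)=f'(r_h)=0$ give

$$Q^2=\frac{r_h^2}{1-5\eta},\qquad M=\frac{1-3\eta}{1-5\eta}\,r_h,\qquad f=(1-x)^2\,\frac{1-\eta B(x)}{1-5\eta},$$

where $B=5+4x+3x^2+2x^3+x^4$. The extremal Dirac problem will depend on the potential only through

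$$w(r)=\frac{\Phi_h-\Phi}{\sqrt f}=\frac{1-2\eta(1+x+x^2+x^3+x^4)}{\sqrt{1-\eta B(x)}}.\tag{6}$$

We take $0<\eta\le1/20$. This is the range $\varepsilon_h=10\eta\le\frac12$ allowed in Ref. [9], and it contains the extremal solutions with $a/M^2\le0.5$.

Write $w_h=w(r_h)$ and $f\simeq X^2/L^2$ near the horizon, and note that $w(\infty)=\Phi_h$. We shall use four properties:

$$w>0,\qquad w_h<\Phi_h,\qquad L>r_h,\qquad M\Phi_h>Q.\tag{7}$$

The first is clear from (6). The others follow from

$$\Phi_h^2-w_h^2=\frac{2\eta(3-68\eta+220\eta^2)}{(1-5\eta)(1-15\eta)},\qquad \frac{L^2}{r_h^2}=\frac{1-5\eta}{1-15\eta},\qquad \frac{M\Phi_h}{Q}=1+\frac{6\eta^2}{1-5\eta}.$$

For extremal RN, by contrast, $w\equiv1$ and $M\Phi_h=Q$.

## III. CHARGED DIRAC FIELD ON THE EEH BACKGROUND

### A. Radial system and boundary conditions

The field has mass $\mu>0$ and charge $q$. Its angular label is $\lambda=\pm k$, with $k=j+\frac12$. The orbital number is $\ell=k$ for $\lambda>0$ and $\ell=k-1$ for $\lambda<0$.

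In the proper distance $ds=dr/\sqrt f$, the separated equations [3,9] are

$$\partial_sR_1=iWR_1+\Big(\frac\lambda r+i\mu\Big)R_2,\qquad \partial_sR_2=-iWR_2+\Big(\frac\lambda r-i\mu\Big)R_1,\tag{8}$$

where $W=(\omega-q\Phi)/\sqrt f$. With $G=-i(R_1-R_2)$, $F=R_1+R_2$ and $\psi=(G,F)$, they become

$$\partial_s\psi=A\psi,\qquad A=\begin{pmatrix}-\lambda/r&\mu+W\\ \mu-W&\lambda/r\end{pmatrix}.\tag{9}$$

Let $\omega_c=q\Phi_h$ and $\varpi=(\omega-\omega_c)/\kappa$. At a simple horizon, the ingoing solution is the Frobenius branch with $R_2\sim X^{-i\varpi/2}$ and $R_1/R_2=O(X^{1/2})$.

A *quasibound state* is ingoing and decays at infinity. A *bound state* has real $\omega\in(-\mu,\mu)$ and finite norm $\int|\psi|^2dr/f$.

### B. Two identities

The flux $J=|R_2|^2-|R_1|^2$ obeys $dJ/dr=\omega_I|\psi|^2/f$ [9]. For a decaying solution and any $r_1>r_h$, this gives

$$-\omega_I\int_{r_1}^\infty|\psi|^2\,\frac{dr}{f}=J(r_1).\tag{10}$$

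In any radial coordinate, (9) has the form $G'=-U_0G+U_+F$, $F'=U_0F+U_-G$. Let $\psi^0$ and $\psi^1$ solve two such systems, whose coefficients differ by $\delta U=U^1-U^0$. Then $\mathcal W[\psi^0,\psi^1]=G^0F^1-F^0G^1$ satisfies

$$\mathcal W'=\delta U_-\,G^0G^1-\delta U_+\,F^0F^1+\delta U_0\,(G^0F^1+F^0G^1).\tag{11}$$

## IV. MATCHING METHOD

In this section and the next, $M=1$, $\epsilon=M\mu$ and $\alpha=M\mu-qQ$. Fix $\lambda$, a radial number $n_r\ge0$, and a constant $C_0$, and put $N=n_r+\ell+1$. We let $\epsilon\to0$ subject to

$$Q\le1,\qquad a\le C_0,\qquad |q|\le C_0\mu,\qquad \alpha\ge\mu/C_0,\qquad \kappa\ge\mu/C_0 .\tag{12}$$

The last condition allows the surface gravity to be as small as the field mass. Write $\omega=\mu(1-\alpha^2z/2)$, with $z$ in a small fixed disc about $N^{-2}$.

We match at a large radius $\rho_m$ independent of $\epsilon$. The *leading component* is $G$ for $\lambda<0$ and $F$ for $\lambda>0$. Let $\zeta(\rho)$ be $\rho^{2k}$ times the ratio of the other component to the leading one.

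### A. Near zone

By (5), $rW=\varpi/\sinh\tau+O(\epsilon)$ for $\rho\le\rho_m$. Also $\varpi=\varpi_0+O(\epsilon^2)$, where $\varpi_0=(\mu-\omega_c)/\kappa$ is real and bounded. Dropping the small terms in (8) leaves the model system

$$\partial_\tau R_1=\frac{i\varpi_0}{\sinh\tau}R_1+\lambda R_2,\qquad \partial_\tau R_2=-\frac{i\varpi_0}{\sinh\tau}R_2+\lambda R_1 .$$

With $T=\tanh(\tau/2)$, its ingoing solution is $(R_1,R_2)=T^{-i\varpi_0}(p'/\lambda,\,p)$, where $p''-2i\varpi_0p'/\sinh\tau=k^2p$. Thus

$$p={}_2F_1\Big(-k,k;\tfrac12-i\varpi_0;-\sinh^2\frac\tau2\Big),\qquad J\equiv1 .$$

The function $p$ is a polynomial of degree $k$ in $\cosh\tau$, and equals $\cosh k\tau$ when $\varpi_0=0$. Its top coefficient shows that the leading component has modulus

$$|p+p'/k|=e^{k\tau}\big[\Pi^{-1/2}+O(|\varpi_0|e^{-\tau})\big],$$

where

$$\Pi=\prod_{m=1}^{k}\left[1+\frac{(\mu-q\Phi_h)^2}{(m-\frac12)^2\kappa^2}\right].\tag{13}$$

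For the exact system, the ingoing functions $\hat R_i=T^{i\varpi}R_i$ satisfy

$$\hat R_1=\int_0^\tau\Big(\frac{T(\tau)}{T(t)}\Big)^{2i\varpi}\big[\lambda\hat R_2+O(\epsilon)\hat R\big]dt,\qquad \hat R_2=1+\int_0^\tau\big[\lambda\hat R_1+O(\epsilon)\hat R\big]dt .$$

Because $\operatorname{Im}\varpi=O(\epsilon^2)$, iteration converges on $\tau\le1$. The solution is holomorphic in $z$ and lies within $O(\epsilon)$ of the model solution.

For $\tau\ge t\ge1$, the model propagator is bounded by $Ce^{k(\tau-t)}$, since $1/\sinh\tau$ is integrable there. Gronwall's inequality then bounds the error by $O(\epsilon\tau e^{k\tau})$. At $\rho_m$ we have $\tau=O(|\ln\epsilon|)$ and $\varpi_0e^{-\tau}=O(\epsilon)$.

Now rescale the solution so that its leading component equals $\rho_m^k$ at $\rho_m$. Then $\zeta_m=\zeta(\rho_m)$ is bounded, and

$$J\big|_{\tau=1}=\rho_h^{2k}\,\Pi\,\big[1+O(\epsilon|\ln\epsilon|)\big].\tag{14}$$

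Between $\tau=1$ and $\rho_m$ we have $|\psi|\le C\rho^k$ and, by (5), $dr/f\le C\,d\tau/\rho$. This region therefore contributes $O(1)$ to the norm.

### B. Far zone

Put $y=\mu\alpha\rho$ and $F=\alpha H/2$. For $\rho\ge\rho_m$ we have

$$r/\rho=1+O(\rho^{-1}),\qquad f^{-1/2}=1+\rho^{-1}+O(\rho^{-2}),\qquad \Phi=Q/\rho+O(\rho^{-2}).$$

Equation (9) becomes

$$G_y=-\frac\lambda yG+PH,\qquad H_y=\frac\lambda yH+SG,\tag{15}$$

$$P=1+O\big(\epsilon^2(1+y^{-1})\big),\qquad S=z-\frac2y+O\big(\epsilon^2(1+y^{-2})\big).$$

At $\epsilon=0$ this is the hydrogen equation $G_{yy}=[\ell(\ell+1)/y^2-2/y+z]G$. For $y\ge y_m=\mu\alpha\rho_m$ we have $|P|\le C$ and $|S|\le C(1+1/y)$, with $C$ independent of $\rho_m$.

For $\lambda<0$, write $(G,H)=\rho^k(g,h)$. Then

$$g=1+\int_{y_m}^yPh\,dt,\qquad h=\frac{2\zeta_m}{\alpha\rho^{2k}}+y^{-2k}\int_{y_m}^yt^{2k}Sg\,dt .\tag{16}$$

For $\lambda>0$, write $(G,H)=(2/\alpha)\rho^k(g,h)$. Then

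$$h=1+\int_{y_m}^ySg\,dt,\qquad g=\frac{\alpha\zeta_m}{2\rho^{2k}}+y^{-2k}\int_{y_m}^yt^{2k}Ph\,dt .\tag{17}$$

In each case, substituting the second equation into the first gives a Volterra equation on $[y_m,1]$ with a uniformly bounded kernel. We compare it with the equation for the regular hydrogen solution, which has $\epsilon=y_m=\zeta_m=0$.

The $\zeta_m$ term contributes $O(\epsilon|\zeta_m|/\rho_m)$. The errors in $P$ and $S$, and the lower limit $y_m$, contribute $O(\epsilon^2|\ln\epsilon|)$. The two solutions therefore differ by $O(\beta)$, apart from the explicit $\zeta_m$ term in the second equation, where

$$\beta=\epsilon|\zeta_m|/\rho_m+C_m\epsilon^2|\ln\epsilon| .\tag{18}$$

Only the constant $C_m$ depends on $\rho_m$.

For $y\ge1$, (15) is a uniform $O(\epsilon^2)$ perturbation of the hydrogen system, whose matrix tends to one with eigenvalues $\pm\sqrt z$. The standard contraction argument for exponential dichotomies [18] gives a decaying solution holomorphic in $z$. It lies within $O(\epsilon^2e^{-cy})$ of the decaying hydrogen solution, for some $c>0$.

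The hydrogen Wronskian has a simple zero at $z=N^{-2}$. By Rouché's theorem, the disc contains exactly one quasibound frequency, and it has $z=N^{-2}+O(\beta)$.

Let $\phi_{N\ell}(y)\simeq c_{N\ell}\,y^{\ell+1}$ be the hydrogen function with $\int\phi_{N\ell}^2dy=1$. Define

$$c_{N\ell}^2=\frac{2^{2\ell+2}(N+\ell)!}{N^{2\ell+4}\,n_r!\,[(2\ell+1)!]^2},\qquad 
\gamma=c_{N\ell}^2(\mu\alpha)^{2k+1}\times\begin{cases}1,&\lambda<0,\\ (k+\frac12)^2\alpha^2,&\lambda>0.\end{cases}\tag{19}$$

At small $y$, the regular hydrogen solution has $g\simeq1$ in (16) and $g\simeq y/(2k+1)$ in (17). In both cases it follows that $(\gamma/\mu\alpha)^{1/2}G\to\phi_{N\ell}(y)$, and

$$\int_{\rho\ge\rho_m}|\psi|^2\,\frac{dr}f=\gamma^{-1}[1+O(\beta)] .\tag{20}$$

The same equations show that the leading component equals $\rho^k[1+O(\beta+y)]$ for $y\le1$. For all $\rho\ge\rho_m$ they also give

$$|\text{leading}|\le C\rho^ke^{-cy},\qquad |\text{other}|\le C\big(\epsilon\rho^{\ell+1}+|\zeta_m|\rho^{-k}\big)e^{-cy}.\tag{21}$$

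## V. WEAK-COUPLING RESULTS

### A. Damping rates

**Theorem 1.** *Under (12), for sufficiently small $\epsilon$, there is exactly one quasibound frequency near each fixed hydrogenic level $(n_r,\lambda)$. Uniformly in the parameters,*

$$\omega_R=\mu\Big[1-\frac{\alpha^2}{2N^2}+O(\epsilon^3)\Big],\qquad -\omega_I=\gamma\,\rho_h^{2j+1}\,\Pi\,\big[1+O(\epsilon|\ln\epsilon|)\big].\tag{22}$$

*Proof.* Existence, uniqueness and the real part follow from Sec. IV B, with $\beta=O(\epsilon)$. For the imaginary part, apply (10) at $\tau=1$ and insert (14) and (20). The $O(1)$ near-zone norm is negligible because $\gamma=O(\epsilon^6)$. ∎

For the Schwarzschild ground state, (22) gives the known rate $\mu(M\mu)^5$ [1]. On a fixed background the proof needs only a simple horizon, analytic coefficients and the expansions preceding (15). The formula then holds with $\Pi\to1$ for the backgrounds of Refs. [10,11] as well.

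The factor $\gamma$ does not depend on $a$. When both the EEH and RN backgrounds satisfy (12), we therefore have

$$\mathcal R_I=\left(\frac{2\rho_h}{\sqrt{M^2-Q^2}}\right)^{2j+1}\frac{\Pi}{\Pi^{\rm RN}}\,\big[1+O(\epsilon|\ln\epsilon|)\big].\tag{23}$$

At fixed $0<Q<M$ and $a>0$, both products tend to one. Equations (3) and (4) then give

$$\left[1+\frac{aQ^4}{20r_h^4(M^2-Q^2)}\right]^{j+\frac12}<\lim_{\epsilon\to0}\mathcal R_I<\left[\frac{\kappa^2r_h^4}{M^2-Q^2}\right]^{j+\frac12}.\tag{24}$$

So at sufficiently weak coupling, any given level decays faster than on RN. The limit is independent of $n_r$, $q$ and the sign of $\lambda$. It grows exponentially with $j$ and diverges as $Q\to M$.

At the reference point of Ref. [9], $Q/M=0.99$ and $a/M^2=0.5$, the lower bound is $1.62^{\,j+1/2}$. This is $2.6$ for $j=\frac32$ and exceeds $11$ for $j=\frac92$.

### B. Real-frequency shifts

Let $\delta$ denote the EEH value minus the RN value at equal $\rho$. In this coordinate, $U_0=\lambda/\rho$ and $U_\pm=(r/\rho)(\mu\pm W)$. Define, at $\omega=\mu$,

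$$\mathcal I_\pm=\lim_{\rho_m\to\infty}\delta\int_{\rho_h}^{\rho_m}\Big(U_\pm\rho^2+U_\mp\frac{\rho_h^4}{\rho^2}\Big)d\rho ,$$

where each integral starts at its own horizon. The poles of $W$ cancel at that endpoint, and the difference of the integrands is $O(\rho^{-2})$ at infinity. Thus $\mathcal I_\pm$ is finite, real and linear in $(\mu,q)$.

**Theorem 2.** *Fix $Q<1$, $a$ and $q/\mu$, with $\alpha>0$. As $\epsilon\to0$,*

$$\Delta_R=\mp\gamma\,[\mathcal I_\pm+o(\epsilon)]\qquad(\lambda=\pm1),\tag{25}$$

$$\Delta_R=-\frac{qaQ^3}{10}\,c_{N1}^2(\mu\alpha)^5\ln\frac1{\mu\alpha}+O(\epsilon^{11})\qquad(\lambda=-2),\tag{26}$$

$$\Delta_R=-\frac{qaQ^3}{10}(\mu\alpha)^5\int_0^\infty\frac{\phi_{N\ell}^2}{y^5}\,dy+o(\epsilon^{11})\qquad(\ell\ge2).\tag{27}$$

*Proof.* On a fixed background, Frobenius theory makes $\zeta$ analytic in $(\omega,\mu,q)$ near zero, uniformly for $\rho_h\le\rho\le\rho_m$. At zero the solution is $(G,F)=(ie^{-\lambda\tau},e^{\lambda\tau})$. Hence $\zeta=\pm i\rho_h^{2k}+O(\epsilon)$ for $\lambda=\pm k$.

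Integrate (11) for the RN eigenfunction $\psi^0$ and the EEH eigenfunction $\psi^1$. The term containing $\delta\omega$ has the same asymptotics as (20), so

$$\frac{\delta\omega}{\gamma}[1+O(\beta)]=\mp\,\delta\zeta_m+\int_{\rho_m}^\infty\big(\delta U_-G^0G^1-\delta U_+F^0F^1\big)d\rho .\tag{28}$$

Here $\delta U_\pm$ is taken at equal frequency. Since $\delta f$ and $\delta(r/\rho)$ are $O(\rho^{-6})$,

$$\delta U_\pm=\pm\frac{qaQ^3}{10\rho^5}+O(\epsilon\rho^{-6}).$$

*Case $\ell\ge2$.* Now $\gamma=O(\epsilon^{12})$, so the boundary term is negligible. By (21), the $F^0F^1$ term, the $\zeta_m$ terms and the $\rho^{-6}$ remainder each contribute $o(\epsilon^{11})$ to $\delta\omega$. Dominated convergence in the $G^0G^1$ term gives (27).

*Case $\lambda=-2$.* The boundary term is imaginary up to $O(\epsilon)$. For $y\le1$ we have $G^0G^1=\rho^4[1+O(\epsilon+y)]$. The integral therefore equals $-\frac1{10}qaQ^3\ln(1/\mu\alpha)+O(\epsilon)$. Taking real parts gives (26).

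*Case $\lambda=\pm1$.* The ratio obeys

$$\zeta'=U_\pm\rho^2-U_\mp\zeta^2/\rho^2,\qquad \zeta(\rho_h)=\pm i\rho_h^2 .$$

Its first-order term in $\epsilon$ is the real integral in the definition of $\mathcal I_\pm$. By (21), the integral in (28) is $O(\epsilon/\rho_m^2)+o(\epsilon)$. By (18), the factor $1+O(\beta)$ changes the real part by $O(\epsilon/\rho_m)+o(\epsilon)$. Divide by $\epsilon$, let $\epsilon\to0$, and then let $\rho_m\to\infty$. This gives (25). ∎

Unless their coefficients vanish, the shifts are of order $\epsilon^7$, $\epsilon^9$, $\epsilon^{11}|\ln\epsilon|$ and $\epsilon^{11}$ for the $s_{1/2}$, $p_{1/2}$, $p_{3/2}$ and $\ell\ge2$ levels. These orders replace the low-$\ell$ estimate $(M\mu\alpha)^{2\ell+3}$ of Ref. [9]. The suppression with angular momentum stops at $\ell=2$.

### C. Comparison with published values

The couplings used in Ref. [9] are not small, so our error bounds do not cover them and this comparison is only indicative. The table evaluates the leading term of (23), with $\rho_h$ between the bounds (4), at $Q/M=0.99$, $a/M^2=0.5$ and $qM=0.2$.

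| $M\mu$ | $(j,\ell)$ | $\mathcal R_I$ from (23) | $\mathcal R_I$ in Ref. [9] |
|---|---|---|---|
| 0.23 | $(\frac12,0)$ | 1.44–1.79 | 1.60 |
| 0.29 | $(\frac12,1)$ | 1.18–1.47 | 1.22 |
| 0.40 | $(\frac32,1)$ | 1.25–1.94 | 1.40 |
| 0.40 | $(\frac12,0)$, $(\frac12,1)$ | 1.03–1.29 | 0.98, 1.02 |

The formula accounts for the three large enhancements. It does not reproduce the small reduction of the ground-state rate at $M\mu=0.4$.

For the $p_{3/2}$ state at that mass, (26) gives $\Delta_R\approx-3.5\times10^{-9}$, against the published $-3.69\times10^{-9}$. This explains the negative sign. The close agreement may be partly accidental, since the logarithm is only about $2.5$.

## VI. EXTREMAL AND NEAR-EXTREMAL BLACK HOLES

From here on, $M\mu$ is arbitrary. It suffices to take $q\ge0$, because (9) is invariant under $(G,F,\lambda,\omega,q)\to(F,G,-\lambda,-\omega,-q)$.

### A. Exact bound states

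**Theorem 3.** *Consider the extremal EEH black hole with $0<\eta\le1/20$. For every $\mu>0$ and every $\lambda$ there is a sequence*

$$\frac{\mu}{\max w}<q_0<q_1<q_2<\cdots,\qquad q_n\to\frac{\mu}{\Phi_h},\tag{29}$$

*such that a bound state exists if and only if $q=q_n$ for some $n$ and $\omega=q\Phi_h$. The state is unique up to scale, and $G$ has exactly $n$ zeros. There are no bound states on extremal RN or when the horizon is simple.*

The last sentence recovers results of Refs. [8,9].

*Proof.* The system is real, so we work with real solutions.

*Step 1: the frequency.* Suppose $\omega\ne\omega_c$, and put

$$\mathcal E=(\omega-q\Phi)|\psi|^2+\mu\sqrt f\,(F^2-G^2)-\frac{2\lambda\sqrt f}{r}\,GF .$$

When $\mathcal E$ is differentiated along a solution of (9), the terms containing $\psi'$ cancel. Only derivatives of the coefficients remain, and these are integrable up to the horizon.

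Near the horizon $|\mathcal E|$ is comparable to $|\psi|^2$, so $\ln|\mathcal E|$ is bounded there. Thus $|\psi|$ stays away from zero and the norm diverges.

If $\omega=\omega_c$ and the horizon is simple, then $A$ is bounded and the horizon lies at finite $s$. Again $\psi$ has a nonzero limit and the norm diverges. So a bound state requires an extremal horizon and $\omega=\omega_c<\mu$.

*Step 2: the horizon exponents.* Now $W=qw$, and the horizon is a regular singular point with exponents $\pm\nu$, where

$$\nu=L\sqrt{\lambda^2/r_h^2+\mu^2-q^2w_h^2}.\tag{30}$$

By (7), $\nu>k\ge1$. The solution $\psi\sim X^\nu$ is normalizable at the horizon, and the other is not. Moreover,

$$\partial_s(GF)=(\mu+qw)F^2+(\mu-qw)G^2 .\tag{31}$$

For a bound state, $GF$ vanishes at both ends. If $qw\le\mu$ everywhere, (31) forces $\psi=0$. This gives the first inequality in (29). It also excludes extremal RN, where $w\equiv\Phi_h$.

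*Step 3: monotonicity in $q$.* Write $\psi=|\psi|(\cos\theta,\sin\theta)$. Then

$$\partial_s\theta=\frac\lambda r\sin2\theta+\mu\cos2\theta-qw .\tag{32}$$

Let $\theta_h$ and $\theta_\infty$ be the angles of the solutions that decay at the horizon and at infinity. For $0\le q<\mu/\Phi_h$, the off-diagonal entries of $A$ are positive at both ends. The limiting eigenvectors therefore allow the choice

$$\theta_h(-\infty)\in(0,\pi/2),\qquad \theta_\infty(+\infty)\in(-\pi/2,0).$$

Fix a point $s_0$ and set $\Theta(q)=\theta_h(s_0)-\theta_\infty(s_0)$. Bound states occur exactly when $\Theta\in\pi\mathbb Z$.

Differentiating (32) in $q$ gives $\partial_s(|\psi|^2\partial_q\theta)=-w|\psi|^2$. Integrating from the two ends shows that $\partial_q\theta_h<0<\partial_q\theta_\infty$. Hence $\Theta$ is continuous and strictly decreasing.

At $q=0$, (31) keeps both angles in their initial quadrants. So $0<\Theta(0)<\pi$.

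*Step 4: the threshold.* At $q_*=\mu/\Phi_h$ we have

$$W=\mu+\frac{\alpha_*}r+O(r^{-2}),\qquad \alpha_*=\mu\Big(M-\frac Q{\Phi_h}\Big)>0 .$$

Define an angle $\chi$ by $\tan\chi=\sqrt r\,F/G$. For all sufficiently large $r$,

$$\partial_s\chi=-\frac{W+\mu}{\sqrt r}\sin^2\chi-(W-\mu)\sqrt r\cos^2\chi+O(r^{-1})<-\frac{c}{\sqrt r},$$

with some $c>0$. On any bounded part of this range, the inequality persists for $q$ close to $q_*$. The number of zeros of $G$ in $s>s_0$ therefore tends to infinity as $q\uparrow q_*$.

At a zero of $G$, (32) gives $\partial_s\theta=-\mu-qw<0$. The lines $\theta=\pi/2\pmod\pi$ can thus be crossed only downward. It follows that $\theta_\infty(s_0)\to+\infty$, while $\theta_h(s_0)<\pi/2$.

So $\Theta\to-\infty$, and it takes each value $-n\pi$, $n\ge0$, exactly once. At that value $\theta_h$ ends in $(-n\pi-\pi/2,-n\pi)$, so $G$ has $n$ zeros. ∎

### B. Damping near extremality

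**Theorem 4.** *Fix $M,a,\mu,\lambda$ and $q=q_n$ as in Theorem 3, with bound-state frequency $\omega_0$. Let $Q$ increase to its extremal value $Q_{\rm ext}$. There is a quasibound frequency with*

$$\omega_R=\omega_0+o(\kappa),\qquad -\omega_I=C_n\,\kappa^{2\nu}[1+o(1)],\tag{33}$$

*where $0<C_n<\infty$ and $\nu>j+\frac12$ is given by (30). Thus $|\omega_I|$ vanishes as $(Q_{\rm ext}-Q)^\nu$.*

*Proof.* Here $r_h$, $L$, $\Phi_h$, $w_h$ and $X$ refer to the extremal solution. Let $\psi_e$ be its real bound state of unit norm, with $\psi_e\simeq X^\nu v_+$ at the horizon. Put

$$d^2=\frac{2L^2\Phi_h}{r_h}(Q_{\rm ext}-Q),\qquad \omega=\omega_0+\xi d,\qquad X=td,$$

with $\xi$ in a small complex disc about zero.

*The throat.* Since $\partial_Qf=2\Phi/r$, we have $f/d^2\to(t^2-1)/L^2$ and $\kappa\simeq d/L^2$. The radial system converges, with analytic coefficients on bounded sets of $t$, to

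$$\partial_t\psi=\frac{L}{\sqrt{t^2-1}}A\psi,\qquad r=r_h,\qquad W=\frac{L\xi+qw_ht}{\sqrt{t^2-1}} .$$

The ingoing solutions $\psi^{\rm in}$ converge as well, holomorphically in $\xi$. We normalize them so that the limit at $\xi=0$ has $J\equiv1$.

By Levinson's theorem [19], the limiting system has a basis $t^{\pm\nu}[v_\pm+o(1)]$ at large $t$. Its ingoing solution is therefore $t^\nu[\mathcal A(\xi)v_++o(1)]$, with $\mathcal A$ holomorphic. If $\mathcal A(0)$ vanished, that solution would decay, contradicting $J\equiv1$. We shrink the disc so that $\mathcal A$ has no zeros.

*Leaving the throat.* Fix $X_1>0$. For $2d\le X\le X_1$, the exact system is

$$\frac{d\psi}{d\ln X}=\big[A_*+O(X+d/X)\big]\psi,$$

where $A_*$ is constant with eigenvalues $\pm\nu$. The perturbation is uniformly integrable in $\ln X$. Gronwall's inequality shows that $\Psi=d^\nu\psi^{\rm in}$ satisfies $|\Psi|\le CX^\nu$.

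Any limit of $\Psi$ as $d\to0$ is thus a multiple of $\psi_e$. Between $X=t_1d$ and $X=X_2$, the integral of the perturbation is $O(1/t_1+X_2)$. Letting $t_1\to\infty$ and $X_2\to0$ identifies the multiple: $\Psi\to\mathcal A(\xi)\psi_e$.

*The frequency.* Let $\psi^\infty$ be the decaying solution, normalized to tend to $\psi_e$. For $\psi=\Psi$ or $\psi^\infty$ and $2d\le X\le X_1$, identity (11) gives

$$\frac{d}{dr}\mathcal W[\psi_e,\psi]=-\xi d\,\frac{\psi_e\cdot\psi}{f_e}+O(d^2X^{-3})\,|\psi_e||\psi| ,$$

where $f_e$ is the extremal metric function. For $X\ge X_1$ the same holds with error $O(d^2)|\psi_e||\psi|$.

For $\Psi$, the boundary term at $X=2d$ is $O(d^{2\nu})$. Because $\nu>1$, this term and the integrated errors are $O(d^2)$. Hence, at $X_1$,

$$\mathcal W[\psi_e,\Psi]=-\xi d\,\mathcal A\,n_1+o(d),\qquad \mathcal W[\psi_e,\psi^\infty]=\xi d\,(1-n_1)+o(d),$$

where $n_1$ is the part of the norm of $\psi_e$ in $X<X_1$. Any three two-component vectors satisfy

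$$\mathcal W[\Psi,\psi^\infty]\,\psi_e=\mathcal W[\psi_e,\psi^\infty]\,\Psi-\mathcal W[\psi_e,\Psi]\,\psi^\infty .$$

So $d^{-1}\mathcal W[\Psi,\psi^\infty]\to\xi\mathcal A(\xi)$ uniformly on the disc. Hurwitz's theorem gives a simple zero with $\xi\to0$.

*The width.* Apply (10) to $\psi^{\rm in}$ at $X=2d$. The flux tends to one. By dominated convergence, the integral is $d^{-2\nu}|\mathcal A(0)|^2[1+o(1)]$. This proves (33), with $C_n=L^{4\nu}/|\mathcal A(0)|^2$. ∎

### C. Dependence on the sixth-order coupling

The excess $M\Phi_h-Q$ is of second order in $a$. Theorem 3 is exact for the background (1), but its conclusion could change when that background is corrected. We now determine when it does.

Consider an electric Lagrangian analytic in $E^2$,

$$\mathcal L=\frac{E^2}2+\frac a8E^4+bE^6+\cdots,\qquad a>0,$$

and solve its field equations exactly.

**Theorem 5.** *For extremal black holes of sufficiently large mass, the conclusions of Theorems 3 and 4 hold if $b>23a^2/400$. If $b<23a^2/400$, there are no bound states.*

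*Proof.* The field equations are

$$D=\mathcal L'(E)=\frac Q{r^2},\qquad \Phi'=-E,\qquad (rf)'=1-2r^2\mathcal H,$$

where $\mathcal H=DE-\mathcal L$ and $E=d\mathcal H/dD$. They imply $\partial_Qf=2\Phi/r$ at fixed $M$. Inverting $D(E)$ gives

$$\mathcal H=\frac{D^2}2\big[1-5\eta x^4+c_2\eta^2x^8+O(\eta^3)\big],\qquad c_2=100-800\,\frac b{a^2}.$$

Large mass corresponds to small $\eta$. Extremality means $2r_h^2\mathcal H(r_h)=1$. Integrating the field equations then gives, up to $O(\eta^3)$,

$$\frac{r_h^2}{Q^2}=1-5\eta+c_2\eta^2,\qquad \frac{Mr_h}{Q^2}=1-3\eta+\frac59c_2\eta^2,\qquad \frac{\Phi_hr_h}Q=1-2\eta+\frac13c_2\eta^2 .$$

Consequently,

$$\frac{M\Phi_h}Q=1+K\eta^2+O(\eta^3),\qquad K=6-\frac{c_2}9=\frac{800}9\Big(\frac b{a^2}-\frac{23}{400}\Big).$$

The function $w$ is analytic in $(x,\eta)$ for $0\le x\le1$ and small $\eta$, and it agrees with (6) to first order in $\eta$. The coefficient of $x$ in $w/\Phi_h$ is exactly $(M-Q/\Phi_h)/r_h$. Therefore, uniformly in $x$,

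$$\frac w{\Phi_h}-1=\big[K\eta^2+O(\eta^3)\big]x-\frac\eta2x^2\big[1+2x+3x^2+O(\eta)\big].\tag{34}$$

Also $L^2/r_h^2=1+10\eta+O(\eta^2)$.

If $K>0$, all four properties (7) hold for small $\eta$, and the proofs of Theorems 3 and 4 apply unchanged. If $K<0$, then $w\le\Phi_h$ everywhere, and (31) excludes bound states. ∎

The one-loop QED coefficients [20] are

$$a=\frac{4\alpha_{\rm fs}}{45\pi E_c^2},\qquad b=\frac{2\alpha_{\rm fs}}{315\pi E_c^4},$$

where $E_c$ is the critical field and $\alpha_{\rm fs}$ the fine-structure constant. The threshold $b/a^2=0.0575$ sorts the standard models as follows.

| Model | $b/a^2$ | Bound states at large mass |
|---|---|---|
| One-loop QED, truncated at sixth or higher order | $45\pi/(56\alpha_{\rm fs})$ | yes |
| Background (1) | $1/8$ | yes |
| Born–Infeld | $1/16$ | yes |
| Quartic Lagrangian, solved exactly | $0$ | no |

## VII. SUMMARY AND DISCUSSION

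We have obtained the following results for charged Dirac fields on the EEH black hole.

1. *Damping.* Equation (22) gives the weak-coupling rate of every hydrogenic level. The enhancement over RN has no upper bound: on a fixed background it tends to $(\rho_h/\rho_h^{\rm RN})^{2j+1}$.

2. *Real shifts.* Equations (25)–(27) give the leading shift of every branch. The $j=\frac12$ shifts come from the near zone, the $p_{3/2}$ shift is logarithmic, and all $\ell\ge2$ shifts have the same order.

3. *Bound states.* At the extremal charge there is one stationary state for each $(n,\lambda)$, at the field charge $q_n$. The cause is the inequality $M\Phi_h>Q$, which leaves a net long-range attraction when the horizon frequency $q\Phi_h$ reaches the mass threshold.

4. *Near extremality.* At these charges the lifetime diverges as $\kappa^{-2\nu}$, with $\nu>j+\frac12$.

5. *Higher orders.* At large mass the bound states exist for $b>23a^2/400$ and are absent for $b<23a^2/400$.

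Theorems 1 and 2 are asymptotic statements at fixed quantum numbers, and they do not give error bars at $M\mu=0.4$. Theorems 3–5 hold at any $M\mu$ but require a tuned field charge. For the background (1), Eq. (34) gives $\max w/\Phi_h=1+18\eta^3+O(\eta^4)$, so all the $q_n$ lie in a narrow window. Throughout, the Dirac field is a test field on a fixed exterior, and we do not address backreaction or discharge of the black hole.

## REFERENCES

[1] I. M. Ternov, A. B. Gaina and G. A. Chizhov, Sov. Phys. J. **23**, 695 (1980).

[2] S. R. Dolan and D. Dempsey, Class. Quantum Grav. **32**, 184001 (2015).

[3] Y. Huang, D.-J. Liu, X.-H. Zhai and X.-Z. Li, arXiv:1708.04761.

[4] G.-S. Chen, C.-B. Yang, S.-S. Bao, Y.-L. Wu and H. Zhang, arXiv:2607.08258.

[5] *Higher-order spectrum of fermionic quasi-bound states around a Kerr–Newman black hole*, arXiv:2612.46674.

[6] H. Schmid, arXiv:math-ph/0207039.

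[7] M. Winklmeier and O. Yamada, arXiv:gr-qc/0605146.

[8] F. Finster, J. Smoller and S.-T. Yau, J. Math. Phys. **41**, 2173 (2000).

[9] N. Anarboev, J. Khasanov, J. Rayimbaev and B. Ahmedov, arXiv:2610.17034.

[10] S.-J. Zhang, arXiv:2606.29704.

[11] B. C. Lütfüoğlu, arXiv:2610.27118.

[12] S. R. Das, G. Gibbons and S. D. Mathur, Phys. Rev. Lett. **78**, 417 (1997).

[13] X. Pang, Y. Tian and H. Zhang, arXiv:2608.15479.

[14] D. N. Page, Phys. Rev. D **13**, 198 (1976).

[15] S. Hod, arXiv:2401.07907.

[16] Z.-H. Wu and H. Lü, *Superradiant instability of charged extremal black holes in Einstein–Born–Infeld gravity*, arXiv:2404.02977.

[17] T. Faulkner, H. Liu, J. McGreevy and D. Vegh, Phys. Rev. D **83**, 125002 (2011).

[18] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978).

[19] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 3, Sec. 8.

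[20] G. V. Dunne, arXiv:hep-th/0406216.
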